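\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\II}{\mathbb I}
\newcommand{\Qqp}{\Q(q)^\pi}
\newcommand{\Um}{\mathbf U^-}
\newcommand{\UZ}{{}_\Z\mathbf U^-}
\newcommand{\sE}{\mathsf E}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\ov}{\overline}

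\begin{document}
\title{Canonical bases for quantum supergroups of Borcherds type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct crystal bases and canonical bases for half of every quantum supergroup of Borcherds type and for its simple modules of dominant highest weight. Isotropic odd simple roots are allowed, and bar-consistency is used only to make the bases bar-invariant. In particular we obtain bar-invariant canonical bases in the exceptional types $D(2,1;\alpha)$ with $\alpha$ rational, $G(3)$ and $F(4)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Canonical bases of quantum groups are due to Lusztig and Kashiwara \cite{Lu1,Lu2,Ka1}. Jeong, Kang and Kashiwara \cite{JKK} extended the algebraic construction to Borcherds algebras. For quantum supergroups, Clark, Hill and Wang \cite{CHW2} constructed canonical bases of the negative half and of the integrable modules under two hypotheses. The Cartan datum has to be \emph{anisotropic}, so that no simple root is isotropic. It also has to be \emph{bar-consistent}, a parity condition which excludes the affine type $A^{(4)}(0,2n)$. One step of their proof, the stability of the crystal lattice under the standard anti-involution, is supplied by the twistor of \cite{CFLW}, which again requires bar-consistency.

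With isotropic odd roots, results have been obtained one family at a time. Canonical bases for $\gl(m|1)$ and $\osp(2|2n)$ were built from PBW bases in \cite{CHW3}, and Clark \cite{Cl} recovered the first of these from a crystal basis. For general $\gl(m|n)$ there is a bar-invariant basis \cite{CHW3,DG}, but it depends on a choice of PBW basis and is not almost orthogonal. At the level of crystals, bases are known for various modules \cite{Jeo,BKK,Zou,Su} and for the negative halves of general linear and orthosymplectic type \cite{JKU1,JKU2}. Quantum Borcherds superalgebras were introduced in \cite{BKM}; see \cite{Wu} for their categorification.

The goal of this paper is to construct canonical bases for an arbitrary Borcherds superdatum, with neither of the two hypotheses. Write $\Um$ for the half quantum supergroup and $\UZ$ for its integral form. We prove the following.
\begin{enumerate}
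\item $\Um$ has a crystal basis $(\cL,B)$, which is stable under the anti-involution fixing the generators (Theorem~\ref{th:crystal}).
\item Each $b\in B$ has a unique lift $G(b)\in\UZ\cap\cL\cap\ov\cL$. Up to signs, these lifts form a basis of $\UZ$. They are bar-invariant if the real simple roots are bar-consistent (Theorem~\ref{th:CB}).
\item For every dominant weight $\la$, the nonzero vectors $G(b)v_\la$ form a canonical basis of the simple module $V(\la)$ (Theorem~\ref{th:module}).
\end{enumerate}
For a bar-consistent anisotropic datum this is the main theorem of \cite{CHW2}, including its version with a formal parameter $\pi$. Without bar-consistency, bar-invariance cannot be required: in type $A^{(4)}(0,2)$ some crystal basis element has no bar-invariant integral lift (Example~\ref{ex:A4}).

Many basic Lie superalgebras are of Borcherds type for a suitable simple system (cf.\ \cite{Ray}). We thereby obtain bar-invariant, almost orthogonal canonical bases for
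\[
D(2,1;\alpha)\ (\alpha\in\Q),\qquad G(3),\qquad F(4),\qquad \osp(m|2),\qquad \osp(3|2n),\qquad \gl(m|2).
\]
To our knowledge these are new, apart from small cases which coincide with the earlier families. In the first four cases, and for $\osp(2|2n)$, there is no sign ambiguity; the removal of signs for $\osp(2|2n)$ was proposed in \cite{Cl}. We do not treat simple systems containing roots of both positive and negative norm with Serre relations attached, such as the standard one for $\gl(m|n)$ with $m,n\ge2$. Dominance is meant in the sense of Borcherds, and we make no claim about other finite-dimensional simple modules.

The proof uses neither the grand loop, nor tensor products, nor positivity of a bilinear form. Left Kashiwara operators of color $i$ commute exactly with right Kashiwara operators of color $j\ne i$, and for $j=i$ the interaction is a rank $1$ calculation. These two facts drive a short induction inside $\Um$. For ordinary quantum groups the resulting rules are the familiar bicrystal relations of \cite{Ka2,KS}, where they are derived from the existence of the crystal basis. Our rank $1$ calculation is a relative of \cite[Chapters 17 and 38]{Lu2}, and the globalization follows the pattern of \cite[\S7]{Ka1}.

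The paper is organized as follows. Section~\ref{sec:alg} introduces $\Um$ and its Kashiwara operators, and Section~\ref{sec:rank1} contains the rank $1$ calculations. The crystal basis and the polarization are treated in Section~\ref{sec:crystal}, and the canonical basis in Section~\ref{sec:CB}. We pass to modules in Section~\ref{sec:mod} and give examples in Section~\ref{sec:ex}.

\section{Quantum covering and super groups of Borcherds type}\label{sec:alg}

\subsection{Borcherds superdata}
Let $I$ be a finite set with a parity function $p:I\to\{0,1\}$, extended additively to $\Z[I]$. Let $\mu\cdot\nu$ be a symmetric $\Z$-valued bilinear form on $\Z[I]$. We call $i\in I$ \emph{real} if $i\cdot i>0$, \emph{imaginary} if $i\cdot i\le0$, and \emph{isotropic} if $i\cdot i=0$. These data form a \emph{Borcherds superdatum} if
\begin{enumerate}
\item[(a)] $i\cdot j\le0$ for $i\ne j$;
\item[(b)] for real $i$, the numbers $d_i=i\cdot i/2$ and $a_{ij}=i\cdot j/d_i$ are integers;
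\item[(c)] for real odd $i$, every $a_{ij}$ is even.
\end{enumerate}
The anisotropic data are those in which every vertex is real.

The symbol $\pi$ denotes $1$, $-1$, or an indeterminate with $\pi^2=1$. If there is an odd isotropic vertex we require $\pi=-1$. Put $R^\pi=R\otimes\Z[\pi]$ for a ring $R$. Let $\A\subset\Qqp$ be the subring of elements regular at $q=0$, and let $\cZ=\Z^\pi[q,q^{-1}]$. Note that $q$ lies in the Jacobson radical of $\A$. For indeterminate $\pi$, the rings $\Q^\pi$, $\A$ and $\Qqp$ are the products of their specializations at $\pi=\pm1$. Assertions about modules over these rings can then be checked in each specialization, and all scalars that we invert will be nonzero in both.

Set $\Pi=\{1\}$ if there is no odd real vertex and no two distinct odd vertices are orthogonal. Otherwise set $\Pi=\{1,\pi\}$. A \emph{$\Pi$-basis} of a free module is a $\Pi$-stable subset in which a system of orbit representatives is a basis. It is therefore either a genuine basis or a maximal $\pi$-basis in the sense of \cite{CHW2}.

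Define
\[
\chi(\mu,\nu)=\pi^{p(\mu)p(\nu)}q^{-\mu\cdot\nu},\qquad \pi_i=\pi^{p(i)},\qquad t_i=\chi(i,i)^{-1}.
\]
Let $(n)_s=1+s+\dots+s^{n-1}$, with factorials $(n)_s^!$ and Gaussian binomials $\binom nr_s$. For real $i$ put $q_i=q^{d_i}$ and
\[
[n]_i=q_i^{1-n}(n)_{t_i}=(\pi_iq_i)^{n-1}(n)_{t_i^{-1}}.
\]
The associated binomial $\bbinom nr_i$ lies in $\cZ\cap q_i^{-r(n-r)}(1+q\A)$. For an element or operator $Y$ attached to $i$, we write $Y^{(n)}=Y^n/[n]_i^!$ if $i$ is real and $Y^{(n)}=Y^n$ if $i$ is imaginary.

Fix $\kappa\in\{1,\pi\}$ such that $\kappa^{i\cdot j}=1$ for all $i,j$; the choice $\kappa=1$ is always allowed. The bar involution of $\Qqp$ is given by $\ov q=\kappa q^{-1}$ and $\ov\pi=\pi$. It inverts the values of $\chi$, and $\ov{[n]_i}=(\pi_i\kappa^{d_i})^{n-1}[n]_i$. We say that we are in the \emph{bar-consistent case} if $\pi_i=\kappa^{d_i}$ for every real $i$. With $\kappa=\pi$ this covers the setting of \cite{HW,CHW2}. With $\kappa=1$ it covers every datum without odd real vertices.

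\subsection{The algebra $\Um$}
Grade the free $\Qqp$-algebra on $F_i$ $(i\in I)$ by $|F_i|=i\in\N[I]$. Let $*$ be the linear anti-involution, and $\ov{\phantom x}$ the semilinear ring involution, fixing every $F_i$. Define operators $e_i$ and $D_i$ by
\begin{gather*}
e_i(F_j)=\delta_{ij},\qquad e_i(xy)=e_i(x)y+\chi(i,|x|)\,x\,e_i(y),\\
D_ix=xF_i-\chi(i,|x|)F_ix.
\end{gather*}
For an operator $Y$ we write $Y^*=*\circ Y\circ*$. Thus $e_i^*(xy)=\chi(i,|y|)e_i^*(x)y+xe_i^*(y)$.

The algebra $\Um$ is the quotient of the free algebra by the relations
\begin{equation}\label{eq:serre}
D_i^{1-a_{ij}}F_j=0\quad(i\text{ real},\ j\ne i),\qquad\qquad D_iF_j=0\quad(i\cdot j=0).
\end{equation}
These are the quantum Serre relations. For odd isotropic $i=j$ the second one reads $F_i^2=0$. Let $\UZ$ be the $\cZ$-subalgebra generated by all $F_i^{(n)}$.

When $i$ is fixed we drop it from the notation $F_i,e_i,D_i,t_i$. The following identities follow from the definitions, the last by induction on $b$:
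\begin{align}
D(xy)&=xD(y)+\chi(i,|y|)D(x)y,\qquad D(\ker e)\subseteq\ker e,\label{eq:leib}\\
e^*Dx&=t^{-1}De^*x+\big(1-\chi(i,|x|)^2\big)x,\label{eq:sl2}\\
vF^b&=\sum_r\binom br_{t^{-1}}\chi(i,|v|)^{b-r}F^{b-r}D^rv.\label{eq:right}
\end{align}
For real $i$, the last identity becomes
\begin{equation}\label{eq:rightdiv}
vF^{(b)}=\sum_r(\pi_iq_i)^{-r(b-r)}\chi(i,|v|)^{b-r}F^{(b-r)}D^{(r)}v.
\end{equation}
Induction on the length of a monomial gives $e_ie_j^*=e_j^*e_i$ for all $i,j$. It also gives $e_i^2=0$ when $t_i=-1$.

\begin{lem}
The maps $e_i$, $e_i^*$, $*$ and $\ov{\phantom x}$ descend to $\Um$. The last two commute and preserve $\UZ$.
\end{lem}

\begin{proof}
The relation $F_i^2=0$ causes no difficulty. Let $S=D_i^nF_j$ be a relation with $j\ne i$, and put $\zeta=\chi(i,j)$. Then $\zeta^2=t^{n-1}$, by (c) when $i$ is real, and
\[
S=\sum_r(-1)^rt^{-\binom r2}\zeta^r\binom nr_{t^{-1}}F^rF_jF^{n-r}.
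\]
Using $\zeta^2=t^{n-1}$ and $\binom nr_t=t^{r(n-r)}\binom nr_{t^{-1}}$, we find that $\ov S=S$ and that $S^*$ is a unit multiple of $S$. We have $e_iS=0$ by \eqref{eq:leib}. The $q$-binomial theorem gives $e_jS=\prod_{l=0}^{n-1}(1-\zeta^2t^{-l})F^n=0$. Hence the ideal of relations is stable under all the maps. Finally, $\ov{F_i^{(n)}}$ is $F_i^{(n)}$ or $\pi F_i^{(n)}$.
\end{proof}

\subsection{Kashiwara operators}
Fix $i$. Let $\II=\{0,1\}$ if $i$ is odd isotropic, and $\II=\N$ otherwise. Let $K=\ker e\subseteq\Um$. Let $K_\Z$ be the $\cZ$-subalgebra generated by the elements $D^{(r)}F_j^{(s)}$ with $j\ne i$.

\begin{lem}\label{lem:string}
We have $\Um=\bigoplus_{a\in\II}F^{(a)}K$ and $\UZ=\bigoplus_{a\in\II}F^{(a)}K_\Z$, and $F^{(a)}$ is injective on $K$ for $a\in\II$. The algebra $K_\Z$ spans $K$ and is stable under all $D^{(r)}$. If $i$ is real, then $D$ is locally nilpotent on $K$.
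\end{lem}

\begin{proof}
By \eqref{eq:leib}, and by induction on $r$ using \eqref{eq:right} and \eqref{eq:rightdiv}, we have $K_\Z\subseteq K\cap\UZ$. By \eqref{eq:leib} and the $q$-binomial theorem, $D^{(r)}(xy)$ is a $\cZ$-combination of products $D^{(r')}x\cdot D^{(r-r')}y$. Hence $K_\Z$ is stable under $D^{(r)}$. It follows from \eqref{eq:right} and \eqref{eq:rightdiv} that $\sum_aF^{(a)}K_\Z$ is stable under right multiplication by all divided powers, so it equals $\UZ$.

For $v\in K$ we have
\begin{equation}\label{eq:eF}
e(F^av)=(a)_{t^{-1}}F^{a-1}v,
\end{equation}
and $(a)_{t^{-1}}\ne0$ for $0<a\in\II$. This gives the directness of the sums and the injectivity, and shows that $K_\Z$ spans $K$. In particular $K$ is generated by the $D^rF_j$ with $j\neq i$. The last assertion now follows from \eqref{eq:serre} and \eqref{eq:leib}.
\end{proof}

The Kashiwara operators are defined by
\[
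\tf_i(F^{(a)}v)=F^{(a+1)}v,\qquad \te_i(F^{(a)}v)=F^{(a-1)}v\qquad(v\in K,\ a\in\II),
\]
where $F^{(-1)}=0$. We also put
\[
J_{i,n}=\sum_{a\ge n}F^{(a)}\,\UZ=\bigoplus_{a\ge n}F^{(a)}K_\Z.
\]
This is a bar-stable right ideal of $\UZ$. Its image $J_{i,n}^*$ under $*$ is a left ideal.

\begin{lem}\label{lem:commute}
For $i\ne j$, the operators $\te_i,\tf_i$ commute with $\te_j^*,\tf_j^*$.
\end{lem}

\begin{proof}
Both $e_j^*$ and right multiplication by $F_j$ commute with $e_i$ and with left multiplication by $F_i$. They therefore commute with $\te_i$ and $\tf_i$. Consequently $\te_i$ and $\tf_i$ commute with $\te_j^*$ and $\tf_j^*$.
\end{proof}

\section{Rank $1$ calculations}\label{sec:rank1}

Throughout this section $i$ is fixed, and $N=N_i=\ker e\cap\ker e^*$.

\subsection{The two-sided decomposition}
For $\mu\in\N[I]$ put
\[
m(\mu)=\begin{cases}-i\cdot\mu/d_i& \text{if $i$ is real},\\ 0&\text{if $i$ is imaginary and } i\cdot\mu=0,\\ \infty&\text{if $i$ is imaginary and } i\cdot\mu<0.\end{cases}
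\]
For real $i$ we have $\chi(i,\mu)\in\{1,\pi_i\}q_i^{m(\mu)}$ and $\chi(i,\mu)^2=t^{m(\mu)}$. If $i$ is imaginary and $m(\mu)=0$, then every vertex occurring in $\mu$ is orthogonal to $i$. Hence
\begin{equation}\label{eq:orth}
D\,\Um_\mu=0,\qquad \Um_{\mu+ni}=F^n\Um_\mu,\qquad K_{\mu+ni}=0\quad(n\ge1).
\end{equation}
For any $i$, if $x$ has weight $\mu$ and $De^*x=0$, then \eqref{eq:sl2} gives by induction
\begin{equation}\label{eq:cn}
e^*D^nx=c_n(\mu)D^{n-1}x,\qquad c_n(\mu)=(n)_{t^{-1}}\big(1-\chi(i,\mu)^2t^{1-n}\big).
\end{equation}

\begin{lem}\label{lem:two}
Let $0\ne u\in N_\mu$. Then $m(\mu)\ge0$, and $D^nu\ne0$ if and only if $n\in\II$ and $n\le m(\mu)$. Moreover $K=\bigoplus_nD^nN$.
\end{lem}

\begin{proof}
If $n\in\II$ and $1\le n\le m(\mu)$, then $c_n(\mu)\ne0$, and so $D^nu\ne0$. If $i$ is real, let $r$ be maximal with $D^ru\ne0$. Then $c_{r+1}(\mu)=0$, whence $r=m(\mu)$. If $i$ is imaginary, the required vanishing follows from \eqref{eq:orth} and from the fact that $D^2=0$ for odd isotropic $i$. Applying powers of $e^*$ shows that the sum $\sum_n D^nN$ is direct.

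Let $x\in K_\nu$. By induction on the height, $e^*x=\sum_lD^lu_l$ with $u_l\in N$. If $D^{l+1}u_l\ne0$, we remove the term $D^lu_l$ by subtracting from $x$ a multiple of $D^{l+1}u_l$. So we may assume that $D^{l+1}u_l=0$ for all $l$, and it suffices to show that $e^*x=0$. Suppose that some $D^lu_l$ is nonzero.

If $i$ is real, then $l=m(|u_l|)$, so $m(\nu)=-l-2<0$. Thus $c_n(\nu)\ne0$ for all $n\ge1$. Since $De^*x=0$, \eqref{eq:cn} contradicts the local nilpotence of $D$. If $i$ is imaginary and $m(|u_l|)=0$, then $x=0$ by \eqref{eq:orth}, a contradiction. In the remaining case $i$ is odd isotropic and $l=1$. Then $0=(e^*)^2x=c_1(|u_1|)u_1\ne0$, again a contradiction.
\end{proof}

For $u\in N_\mu$ put $m=m(\mu)$, $z=\chi(i,\mu)$ and $T_m=\{(a,n)\in\II^2\mid n\le m\}$. For $(a,n)\in T_m$ define
\[
x_{a,n}=x_{a,n}(u)=F^{(a)}D^{(n)}u,\qquad y_{a,n}=y_{a,n}(u)=x_{a,n}(u^*)^*=\big(D^{*(n)}u\big)F^{(a)}.
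\]
By Lemmas~\ref{lem:string} and~\ref{lem:two}, as $u$ runs over a homogeneous basis of $N$, the $x_{a,n}(u)$ form a basis of $\Um$. So do the $y_{a,n}(u)$. The operators $\tf,\te$ raise and lower the first index of $x_{a,n}$. The operators $\tf^*,\te^*$ do the same for $y_{a,n}$.

\subsection{Comparison of left and right strings}
Let $\Lambda(u)$ be the $\A$-span of the $x_{a,n}(u)$. Define an involution $\sigma$ of $T_m$ by
\[
\sigma(a,n)=\begin{cases}(n,a)&\text{if }a+n\le m,\\(a+2n-m,\,m-n)&\text{if }a+n\ge m.\end{cases}
\]

\begin{prop}\label{prop:rank1}
The $y_{a,n}$ also span $\Lambda(u)$, and $y_{a,n}\in\Pi\,x_{\sigma(a,n)}+q\Lambda(u)$.
\end{prop}

\begin{proof}
Assume $u\ne0$, and first let $i$ be imaginary. If $m=\infty$, then $\chi(i,\mu+ki)\in q\A$ for all $k\ge0$. Hence $x_{a,n}\equiv F^auF^n\equiv y_{n,a}$ modulo $q$ times the $\A$-span of the monomials $F^{a'}uF^{n'}$, and Nakayama's lemma applies. If $m=0$, then $y_{a,0}=z^ax_{a,0}$ with $z=\pi^{p(i)p(\mu)}$. By \eqref{eq:orth}, $\mu$ involves only vertices different from $i$ and orthogonal to it. Thus $z\in\Pi$.

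Now let $i$ be real. By \eqref{eq:cn},
\begin{equation}\label{eq:estar}
e^*x_{a,n}=zt^{-n}(\pi_iq_i)^{1-a}x_{a-1,n}+(\pi_iq_i)^{1-n}(1-t^{m+1-n})x_{a,n-1},
\end{equation}
where terms with a negative index are omitted. For $c\le m$ write $y_{0,c}=\sum_j\gamma_jx_{c-j,j}$. The span of the $x_{a,n}$ with $n\ge1$ is stable under multiplication by $F$ on both sides. Modulo this span, $D^*x_{a,0}\equiv(1-t^{m-a})Fx_{a,0}$. Hence $\gamma_0=\prod_{a<c}(1-t^{m-a})\in1+q\A$. The equation $e^*y_{0,c}=0$ gives
\[
\gamma_j\,zt^{-j}(\pi_iq_i)^{1-c+j}+\gamma_{j+1}(\pi_iq_i)^{-j}(1-t^{m-j})=0\qquad(0\le j<c),
\]
and so $\gamma_j\in q_i^{j(m+1-c)}\A$.

Fix $k\geq0$ and put $w=\min(k,m)$. For $0\le c\le w$ put $b=k-c$, and write
\[
y_{k-c,c}=\sum_{n=0}^wP_{n,c}\,x_{k-n,n}.
\]
Since $y_{b,c}=y_{0,c}F^{(b)}$, formula \eqref{eq:rightdiv} gives
\[
P_{n,c}=\sum_{j+r=n}\gamma_j(\pi_iq_i)^{-r(b-r)}(zt^{-j})^{b-r}\bbinom nr_i\bbinom{k-n}{b-r}_i,
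\]
where $0\le j\le c$ and $0\le r\le b$. The summand lies in $q_i^{v}\A$, with
\[
v=(b-r)(m-c-n)+j(m+1-c-r).
\]
Suppose that $n\le w-c=\min(b,m-c)$. Then both terms of $v$ are nonnegative, and $v=0$ only for $j=0$ and $n=w-c$. Therefore
\begin{equation}\label{eq:half}
P_{n,c}\in q\A\quad\text{if }n+c<w,\qquad\qquad P_{n,c}\in\Pi(1+q\A)\quad\text{if }n+c=w.
\end{equation}

The matrix $P$ depends only on $\mu$ and $k$. Applying $*$ shows that it also expresses the $x$'s in terms of the $y$'s, so $P^2=1$. We claim that all entries of $P$ off the antidiagonal lie in $q\A$. We prove this for row $c$ and column $c$ by induction on $c$. For $n<c$, the equation $\sum_rP_{n,r}P_{r,c}=0$ and \eqref{eq:half} give
\[
\sum_{r>w-c}P_{n,r}P_{r,c}\in q\A.
\]
By induction the $c\times c$ matrix $(P_{n,r})_{n<c,\ r>w-c}$ is invertible over $\A$. Hence $P_{r,c}\in q\A$ for $r>w-c$, which settles column $c$. The transposed equations settle row $c$. Since $\sigma(k-c,c)$ has second coordinate $w-c$, the proposition follows.
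\end{proof}

Consider the $\Pi$-basis of $\Lambda(u)/q\Lambda(u)$ consisting of the $\Pi$-multiples of the classes of the $x_{a,n}$. By Proposition~\ref{prop:rank1}, each of $\te,\tf,\te^*,\tf^*$ preserves $\Lambda(u)$ and sends every element of this $\Pi$-basis to another one or to $0$. The pairs $\te,\tf$ and $\te^*,\tf^*$ are mutually inverse partial bijections. Let $\ve(\beta)$ and $\ve^*(\beta)$ be the largest numbers of times that $\te$ and $\te^*$ can be applied to $\beta$ without giving $0$. For the class $\beta$ of $x_{a,n}$ we have
\begin{equation}\label{eq:eps}
\ve(\beta)=a,\qquad\ve^*(\beta)=\max(n,\ a+2n-m).
\end{equation}
We record three consequences.
\begin{enumerate}
\item[(R1)] If $\tf\beta\ne0$, then $\ve^*(\tf\beta)\ge\ve^*(\beta)$. Symmetrically, if $\tf^*\beta\ne0$, then $\ve(\tf^*\beta)\ge\ve(\beta)$.
\item[(R2)] We have $\ve(\beta)=\ve^*(\beta)=0$ only for $a=n=0$.
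\item[(R3)] The class of $x_{a,0}$ has $\ve^*>0$ if and only if $a>m$.
\end{enumerate}

\subsection{An integral Serre relation}
The next lemma plays the role of \cite[Lemma 6.1.14]{Ka1}.

\begin{lem}\label{lem:serre}
If $x\in\UZ$ has weight $\mu$, $n\ge1$ and $n>m(\mu)$, then $F^{(n)}x\in J_{i,1}^*+J_{i,n+1}$.
\end{lem}

\begin{proof}
For imaginary $i$ this follows from $Dx=0$. Let $i$ be real and put $m=m(\mu)$. Applying $*$, we must show that $xF^{(n)}\in J_{i,1}+J^*_{i,n+1}$. Since $J_{i,1}$ is a right ideal, we may assume $x\in K_\Z$. Put
\[
D^{[r]}=D^r/(r)^!_t,\qquad X^{[r]}=(e^*)^r/\big((1-t)^r(r)_t^!\big).
\]
Note that $D^{[r]}$ and $D^{(r)}$ differ by a power of $q$. If $u\in N$ and $M=m(|u|)\geq l\ge r$, then \eqref{eq:cn} gives
\begin{equation}\label{eq:XD}
X^{[r]}D^{[l]}u=t^{\binom r2-r(l-1)}\binom{M-l+r}r_tD^{[l-r]}u.
\end{equation}
The twisted Leibniz rule for $e^*$ expresses $X^{[r]}(vv')$ as a $\cZ$-combination of products $X^{[r']}v\cdot X^{[r-r']}v'$. As $F_j^{(s)}\in N$ for $j\ne i$, it follows from \eqref{eq:XD} that $X^{[r]}$ preserves $K_\Z$.

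We claim that
\begin{equation}\label{eq:acyclic}
\sum_{r\ge0}(-1)^rD^{[n+r]}X^{[r]}x=0\qquad\text{for all }x\in K_\mu.
\end{equation}
By Lemma~\ref{lem:two} we may take $x=D^{[l]}u$ with $u\in N$ and $M=m+2l\ge l$. Every term of \eqref{eq:acyclic} is then a multiple of $D^{[n+l]}u$, which vanishes unless $n\le m+l$. In that case, by \eqref{eq:XD}, the total coefficient is a multiple of
\[
\sum_{r=0}^l(-1)^rt^{\binom r2-r(l-1)}\binom lr_t\ \prod_{j=n+1}^{m+l}(j+r)_t.
\]
The product is a polynomial in $t^r$ of degree $m+l-n\le l-1$. For $0\le g\le l-1$ we have
\[
\sum_r(-1)^rt^{\binom r2}\binom lr_tt^{r(g-l+1)}=\prod_{j=0}^{l-1}(1-t^{j+g-l+1})=0.
\]
This proves \eqref{eq:acyclic}. By \eqref{eq:rightdiv}, $D^{(r)}v\equiv vF^{(r)}$ modulo $J_{i,1}$ for $v\in K_\Z$. The lemma now follows from \eqref{eq:acyclic}.
\end{proof}

\section{Crystal bases and polarization}\label{sec:crystal}

\subsection{The crystal basis of $\Um$}
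Let $\cL$ be the $\A$-span of all elements $\tf_{i_1}\cdots\tf_{i_l}1$. Let $B\subset\cL/q\cL$ be the set of $\Pi$-multiples of their nonzero classes. Each $\cL_\nu$ is finitely generated. It spans $\Um_\nu$, because $\tf_i\Um=F_i\Um$.

\begin{thm}\label{th:crystal}
\begin{enumerate}
\item The module $\cL$ is free over $\A$ and stable under $\te_i,\tf_i$. The set $B$ is a $\Pi$-basis of $\cL/q\cL$, and $B\cup\{0\}$ is stable under $\te_i,\tf_i$. For $b,b'\in B$ we have $b'=\tf_ib$ if and only if $b=\te_ib'$.
\item We have $\cL^*=\cL$ and $B^*=B$.
\item For each $i$ there is a homogeneous basis $\cU_i$ of $N_i$ such that the $x_{a,n}(u)$, $u\in\cU_i$, form an $\A$-basis of $\cL$, and their classes represent the $\Pi$-orbits in $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from (3). We prove (2) and (3) in weight $\nu$ by induction on the height of $\nu$. They are clear in heights $0$ and $1$. Let $\nu$ have height at least $2$, and suppose the sets $\cU_i$ have been constructed in smaller heights.

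Let $\Lambda_i$ be the $\A$-span of those $x_{a,n}(u)$ of weight $\nu$ with $u\in\cU_i$ and $a+n\ge1$. Let $B_i\subset\Lambda_i/q\Lambda_i$ be the corresponding $\Pi$-basis. We have
\begin{equation}\label{eq:compl}
\Um_\nu=(N_i)_\nu\oplus\Qqp\Lambda_i.
\end{equation}
Proposition~\ref{prop:rank1} and the induction hypothesis give the following facts.
\begin{enumerate}
\item[(i)] The operators $\tf_i,\tf_i^*$ map $\cL_{\nu-i}$ to $\Lambda_i$ and $B_{\nu-i}$ to $B_i\cup\{0\}$. The operators $\te_i,\te_i^*$ map $\Lambda_i$ to $\cL_{\nu-i}$ and $B_i$ to $B_{\nu-i}\cup\{0\}$. They are the inverse partial bijections.
\item[(ii)] By (R2), every element of $B_i$ lies in $\tf_iB_{\nu-i}\cup\tf_i^*B_{\nu-i}$. Hence the map $(\te_i,\te_i^*)$ is injective on $\Lambda_i/q\Lambda_i$. Also, by Nakayama's lemma,
\[
\Lambda_i=\tf_i\cL_{\nu-i}+\tf_i^*\cL_{\nu-i}\subseteq\cL_\nu+\cL_\nu^*.
\]
\item[(iii)] By (R1), $\tf_i^*\tf_iB_{\nu-2i}\subseteq\tf_iB_{\nu-i}\cup\{0\}$ in $\Lambda_i/q\Lambda_i$.
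\end{enumerate}

\emph{Step 1: proof of \textup{(2)}.} By induction,
\[
\cL_\nu^*=\sum_j\tf_j^*\cL_{\nu-j}=\sum_{i,j}\tf_j^*\tf_i\cL_{\nu-i-j}.
\]
For $i\ne j$, the summand equals $\tf_i\tf_j^*\cL_{\nu-i-j}\subseteq\cL_\nu$ by Lemma~\ref{lem:commute}. For $i=j$ it lies in $\cL_\nu+q\Lambda_i$ by (iii). Thus $\cL_\nu^*\subseteq\cL_\nu+q\cL_\nu^*$ by (ii). Nakayama's lemma gives $\cL_\nu^*\subseteq\cL_\nu$, and equality follows on applying $*$. In particular $\Lambda_i\subseteq\cL_\nu$. Every element of $B_\nu^*$ has the form $\tf_j^*\tf_ib$ with $b\in B_{\nu-i-j}$. The same two cases show that it lies in $B_\nu$. Hence $B_\nu^*=B_\nu$.

\emph{Step 2: the raising operators.} We claim that $\te_j^*\cL_\nu\subseteq\cL_{\nu-j}$. We claim also that for $b\in B_\nu$ with $\te_j^*b\ne0$ we have $\te_j^*b\in B$ and $b=\tf_j^*\te_j^*b$. It suffices to consider $\tf_i\cL_{\nu-i}$ and $b=\tf_ib'$ with $b'\in B_{\nu-i}$. For $i=j$ the claims follow from (i). For $i\ne j$ we have
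\[
\te_j^*\tf_i\cL_{\nu-i}=\tf_i\te_j^*\cL_{\nu-i}\subseteq\cL_{\nu-j},\qquad \te_j^*b=\tf_i\te_j^*b'\in B\cup\{0\}.
\]
If $\te_j^*b\ne0$, then $\te_j^*b'\ne0$, and so $b=\tf_i\tf_j^*\te_j^*b'=\tf_j^*\te_j^*b$. By Step 1, the same claims hold for $\te_j$ and $\tf_j$.

\emph{Step 3: linear independence.} Let $b_1,\dots,b_r$ represent the $\Pi$-orbits in $B_\nu$. They span $\cL_\nu/q\cL_\nu$. Suppose that $\sum_sc_sb_s=0$. Write $b_1=\tf_ib'$; then $\te_ib_1=b'\ne0$ by (i). By Step 2, the nonzero elements among the $\te_ib_s$ lie in distinct $\Pi$-orbits of $B_{\nu-i}$. Applying $\te_i$ therefore gives $c_1=0$, and likewise every $c_s$ vanishes. So $B_\nu$ is a $\Pi$-basis. As $\cL_\nu$ is finitely generated and has no $q$-torsion, any lifts of the $b_s$ form an $\A$-basis of it.

\emph{Step 4: proof of \textup{(3)}.} Write $x\in\cL_\nu$ as $u+x'$ according to \eqref{eq:compl}. Then $\te_ix'=\te_ix$ and $\te_i^*x'=\te_i^*x$ lie in $\cL_{\nu-i}$ by Step 2. The injectivity in (ii) forces $x'\in\Lambda_i$. Thus $\cL_\nu=(N_i\cap\cL_\nu)\oplus\Lambda_i$, and $B_i\subseteq B_\nu$ by (ii) and Step 1. Let $b\in B_\nu$. If $\te_ib\ne0$ or $\te_i^*b\ne0$, then $b\in B_i$ by Step 2. Otherwise the $\Lambda_i$-component of $b$ is zero by (ii), so $b$ has a lift in $N_i\cap\cL_\nu$. We add to $\cU_i$ one such lift for each $\Pi$-orbit in $B_\nu\setminus B_i$. By Step 3 this completes the induction.
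\end{proof}

The functions $\ve_i,\ve_i^*$ are now defined on $B$, and (R1)--(R3) hold for them. By Lemma~\ref{lem:commute},
\begin{equation}\label{eq:epsij}
\ve_j^*(\tf_ib)=\ve_j^*(b)\qquad\text{if }i\ne j\text{ and }\tf_ib\ne0.
\end{equation}
Part (3) of the theorem also gives $\cL=\bigoplus_aF_i^{(a)}(\cL\cap\ker e_i)$.

\subsection{Polarization}
On the free algebra there is a unique bilinear form with $(1,1)=1$ and $(F_ix,y)=(x,e_iy)$, for which distinct weight spaces are orthogonal. The pairing of two monomials is a sum, over the permutations carrying one word to the other, of the product of the values of $\chi$ on the inversions. So the form is symmetric. The ideal of relations is stable under all $e_i$, and hence the form descends to $\Um$.

\begin{prop}\label{prop:pol}
We have $(\cL,\cL)\subseteq\A$. For the induced form $(\cdot,\cdot)_0$ on $\cL/q\cL$, elements of $B$ in distinct $\Pi$-orbits are orthogonal. If $b=\tf_i^ab_0\in B$ and $\ve_i(b_0)=0$, then $(b,b)_0=\theta\,(b_0,b_0)_0$. Here $\theta=\pi_i^{\binom a2}$ for real $i$, $\theta=a!$ for even isotropic $i$, and $\theta=1$ otherwise.
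\end{prop}

\begin{proof}
For $v,v'\in\ker e_i$, \eqref{eq:eF} gives $(F^av,F^{a'}v')=\delta_{aa'}(a)^!_{t^{-1}}(v,v')$. Hence $(F^{(a)}v,F^{(a')}v')\in\delta_{aa'}\theta(1+q\A)(v,v')$. For $\nu\ne0$, the lattice $\cL_\nu$ is spanned by elements $F_i^{(a)}v$ with $i\in I$, $a\ge1$ and $v\in\cL\cap\ker e_i$. All the assertions follow by induction on the height.
\end{proof}

In particular the form is nondegenerate. So $\Um$ is the quotient of the free algebra by the radical of the form, which is how half of a quantum supergroup is defined in \cite{Ya,CHW1,CHW3}.

\section{Canonical bases}\label{sec:CB}

\begin{thm}\label{th:CB}
For every Borcherds superdatum the following hold.
\begin{enumerate}
\item Each $b\in B$ has a unique lift $G(b)\in\UZ\cap\cL\cap\ov\cL$. The set $G(B)$ is a $\Pi$-basis of $\UZ$ over $\cZ$, of $\cL$ over $\A$, and of $\UZ\cap\cL\cap\ov\cL$ over $\Z^\pi$.
\item The ideal $J_{i,n}$ is spanned by the $G(b)$ with $\ve_i(b)\ge n$, and $G(b^*)=G(b)^*$. Hence $J_{i,n}^*$ is spanned by the $G(b)$ with $\ve_i^*(b)\ge n$.
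\item In the bar-consistent case, $\ov{G(b)}=G(b)$ for all $b\in B$.
\end{enumerate}
\end{thm}

We call $G(B)$ the \emph{canonical basis}. The proof uses the following observation.

\begin{lem}\label{lem:bal}
Let $V$ be a $\Qqp$-module with a bar involution, and let $L\subseteq V$ be an $\A$-submodule. Let $E\subseteq L$ be a bar-stable $\Z^\pi$-submodule with a basis whose classes in $L/qL$ are linearly independent over $\Q^\pi$. Then this basis is linearly independent over $\cZ$, and
\[
\cZ E\cap L\cap\ov L=E,\qquad \cZ E\cap qL\cap\ov L=0.
\]
\end{lem}

\begin{proof}
Let $x=\sum_kq^k\alpha_k$ with $\alpha_k\in E$. Since $E\cap qL=0$, we have $x\in q^rL$ if and only if $\alpha_k=0$ for $k<r$. Since $\ov{\alpha_k}\in E$, we have $\ov x\in L$ if and only if $\alpha_k=0$ for $k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CB}]
We construct, by induction on the height of $\nu$, lifts $G(b)\in\UZ\cap\cL$ of the elements $b\in B_\nu$, compatibly with the action of $\Pi$, with two properties. Their $\Z^\pi$-span is bar-stable. For all $i$ and $n\ge0$, those with $\ve_i(b)\ge n$ span the part of $J_{i,n}$ of weight $\nu$.

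Since $J_{i,0}=\UZ$, these properties imply (1) by Lemma~\ref{lem:bal}. They also imply (2), because $G(b^*)=G(b)^*$ by uniqueness. The case $\nu=0$ is trivial. Let $\nu\ne0$. In what follows, $J_{i,n}$ and $J_{i,n}^*$ stand for their parts of weight $\nu$ whenever the weight is $\nu$.

\emph{Step 1: lifts attached to a vertex.} Fix $i$. By descending induction on $n\ge1$, we construct lifts $g_b^i\in J_{i,n}\cap\cL$ of the elements $b\in B_\nu$ with $\ve_i(b)=n$. We require that the $\Z^\pi$-span $E_n$ of all $g_b^i$ with $\ve_i(b)\ge n$ be bar-stable, and that $J_{i,n}=\cZ E_n$. For large $n$ both sides are zero.

Let $\ve_i(b)=n$, and put $b_0=\te_i^nb$ and $h=F^{(n)}G(b_0)$. We work with one $b$ from each $\Pi$-orbit. Any $x\in\UZ\cap\cL$ can be written as $\sum_aF^{(a)}v_a$ with $v_a\in K_\Z\cap\cL$, and then
\[
F^{(n)}x\in F^{(n)}v_0+J_{i,n+1},\qquad F^{(n)}v_0\in\cL.
\]
We apply this to $G(b_0)$ and to $\ov{G(b_0)}$. This gives
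\[
h=h_0+\sum_kq^k\alpha_k,\qquad \ov h=h_0'+\sum_kq^k\alpha_k',
\]
where $h_0,h_0'\in\cL$, the element $h_0$ lifts $b$, and $\alpha_k,\alpha_k'\in E_{n+1}$. Put
\begin{equation}\label{eq:g}
g_b^i=h-\sum_{k\le0}q^k\alpha_k-\ov{\sum_{k<0}q^k\alpha_k'}.
\end{equation}
Then $g_b^i\in h_0+q\cL$ and $\ov{g_b^i}\in\cL$.

If $b'\in B_{\nu-ni}$ has $\ve_i(b')>0$, then $G(b')\in J_{i,1}$, so $F^{(n)}G(b')\in J_{i,n+1}$. Hence $J_{i,n}=\cZ E_n$. Since $\ov{G(b_0)}$ is a $\Z^\pi$-combination of elements $G(b')$, we also get $\ov{g_b^i}\in E_n+J_{i,n+1}$. Both $\ov{g_b^i}$ and $E_n$ lie in $\cL\cap\ov\cL$. Moreover $J_{i,n+1}\cap\cL\cap\ov\cL=E_{n+1}$ by Lemma~\ref{lem:bal}. So $E_n$ is bar-stable.

In the bar-consistent case, by induction, the bar involution fixes $h$ and every element of $E_{n+1}$. We may then take $\alpha_k'=\alpha_k$, and \eqref{eq:g} is bar-invariant.

\emph{Step 2: if $\ve_i(b)>0$ and $\ve_j^*(b)>0$, then $g_b^i\in J_{j,1}^*$.} We use descending induction on $n=\ve_i(b)$ and keep the notation of Step 1. First we show that
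\begin{equation}\label{eq:hin}
h\in J_{j,1}^*+J_{i,n+1}.
\end{equation}
If $\ve_j^*(b_0)>0$, then $G(b_0)\in J_{j,1}^*$, and so $h\in J_{j,1}^*$. Otherwise $i=j$ by \eqref{eq:epsij}, and $n>m(\nu-ni)$ by (R2) and (R3). Then \eqref{eq:hin} is Lemma~\ref{lem:serre}.

By \eqref{eq:hin} and the descending induction, $g_b^i\in J_{j,1}^*+x$, where $x$ is a $\cZ$-combination of the $g_{b'}^i$ with $\ve_i(b')>n$ and $\ve_j^*(b')=0$. Let $\rho$ be the projection to $\Um/\Um F_j$, a space which inherits a bar involution. By Theorem~\ref{th:crystal}, the elements of $B$ with $\ve_j^*=0$ give a $\Pi$-basis of $\rho(\cL)/q\rho(\cL)$, and the other elements map to $0$. By the descending induction, the bar-stable module $\rho(E_{n+1})$ is spanned by the $\rho(g_{b'}^i)$ with $b'$ as above. So Lemma~\ref{lem:bal} applies to it. Since
\[
\rho(x)=\rho(g_b^i)\in q\rho(\cL)\cap\ov{\rho(\cL)},
\]
we get $\rho(x)=0$. The linear independence in Lemma~\ref{lem:bal} then gives $x=0$.

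\emph{Step 3: independence of the vertex.} Given $b\in B_\nu$, choose $j$ with $\ve_j^*(b)>0$. For any $i$ with $\ve_i(b)>0$, Step 2 gives
\[
g_b^i-(g_{b^*}^j)^*\in J_{j,1}^*\cap q\cL\cap\ov\cL.
\]
This intersection is zero, by Step 1 for the vertex $j$ and Lemma~\ref{lem:bal}. Thus $G(b):=g_b^i$ does not depend on $i$. Since $\UZ$ equals $\sum_iJ_{i,1}$ in weight $\nu$, the elements $G(b)$ have the required properties. Part (3) was proved in Step 1.
\end{proof}

\begin{cor}\label{cor:char}
Let $\pi=-1$ and $\kappa=1$. Suppose that there is no odd real vertex and no even isotropic vertex. Then
\[
G(B)\cup-G(B)=\{x\in\UZ\mid\ov x=x,\ (x,x)\in1+q\A\}.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:pol}, orbit representatives of $G(B)$ are orthonormal modulo $q$. Expand an element $x$ of the right-hand side in this basis. The lowest coefficient of $(x,x)$ is a sum of squares, so all coefficients of $x$ lie in $\Z[q]$. They are bar-invariant, hence integers, and their squares sum to $1$.
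\end{proof}

\section{Canonical bases of modules}\label{sec:mod}

The full quantum supergroup is obtained by adjoining generators $E_i$, $\widetilde K_i^{\pm1}$ and central involutions $\widetilde J_i$ (cf.\ \cite{BKM,CHW1}). We only need the relations
\[
\widetilde K_iF_j=q^{-i\cdot j}F_j\widetilde K_i,\qquad
E_iF_j-\pi^{p(i)p(j)}F_jE_i=\delta_{ij}\,\xi_i\big(\widetilde J_i\widetilde K_i-\widetilde K_i^{-1}\big),
\]
in which $\xi_i$ is an invertible normalizing constant. A \emph{dominant weight} is a tuple $\la=(\la_i)\in\N^I$. On a highest weight vector $v_\la$, the element $\widetilde J_i\widetilde K_i^2$ acts by $\eta_i=t_i^{\la_i}$ if $i$ is real, and by $\eta_i=q^{2\la_i}$ if $i$ is imaginary. Define operators on $\Um$ by
\[
\sE_ix=e_ix-\eta_i\,\chi(i,|x|-i)\,e_i^*x.
\]
They satisfy
\begin{equation}\label{eq:EF}
\sE_i(F_jx)=\chi(i,j)F_j\sE_ix+\delta_{ij}\big(1-\eta_i\chi(i,|x|)^2\big)x.
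\end{equation}
Consequently $\widetilde K_iE_i\,xv_\la=-\xi_i(\sE_ix)v_\la$. If $\sE_iw=0$, then \eqref{eq:EF} gives
\begin{equation}\label{eq:Estring}
\sE_i(F_i^aw)=(a)_{t_i^{-1}}\big(1-\eta_i\chi(i,|w|)^2t_i^{1-a}\big)F_i^{a-1}w.
\end{equation}

Put $\ell_i=\infty$ if $i$ is imaginary and $\la_i>0$, and $\ell_i=\la_i$ otherwise. By \eqref{eq:EF} and \eqref{eq:Estring}, each left ideal $\Um F_i^{\ell_i+1}$ (zero if $\ell_i=\infty$) is stable under all $\sE_j$. Define
\[
V(\la)=\Um\Big/\sum_i\Um F_i^{\ell_i+1},\qquad \cL(\la)=\cL v_\la,\qquad V_\Z(\la)=\UZ v_\la,
\]
where $v_\la$ is the image of $1$. The bar involution descends to $V(\la)$. Let
\[
B^\la=\{b\in B\mid\ve_i^*(b)\le\ell_i\text{ for all }i\}.
\]
Write $bv_\la$ for the image of $b\in B$ in $\cL(\la)/q\cL(\la)$, and put $B(\la)=B^\la v_\la$.

We shall see that, for each $i$, $V(\la)$ is a direct sum of simple strings $\langle F_i^{(a)}w\mid a\geq0\rangle$ with $\sE_iw=0$. As usual, the Kashiwara operators on $V(\la)$ send a nonzero vector $F_i^{(a)}w$ to $F_i^{(a\pm1)}w$.

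\begin{thm}\label{th:module}
Let $\la$ be dominant.
\begin{enumerate}
\item We have $G(b)v_\la=0$ for $b\notin B^\la$. The vectors $G(b)v_\la$ with $b\in B^\la$ are distinct. They form a $\Pi$-basis of $V_\Z(\la)$ over $\cZ$, of $\cL(\la)$ over $\A$, and of $V_\Z(\la)\cap\cL(\la)\cap\ov{\cL(\la)}$ over $\Z^\pi$. They are bar-invariant in the bar-consistent case.
\item The pair $(\cL(\la),B(\la))$ is a crystal basis of $V(\la)$. We have $\tf_i(bv_\la)=(\tf_ib)v_\la$ for $b\in B$, and $\te_i(bv_\la)=(\te_ib)v_\la$ for $b\in B^\la$.
\item For $\pi=\pm1$, the graded module $V(\la)$ is simple. Hence it is the simple module of highest weight $\la$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem~\ref{th:CB} and Lemma~\ref{lem:bal}.

For (2), fix $i$ and first consider $V^i=\Um/\Um F^{\ell_i+1}$. Let $u\in\cU_i$, and keep the notation of Section~\ref{sec:rank1}. Call $(a,n)\in T_m$ \emph{admissible} if the value of $\ve^*$ in \eqref{eq:eps} is at most $\ell_i$. By Proposition~\ref{prop:rank1}, the images of the admissible $x_{a,n}(u)$, $u\in\cU_i$, form an $\A$-basis of the image of $\cL$ in $V^i$. The images of the others are divisible by $q$.

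We claim that for each admissible $(0,n)$ there is a vector $w_n\in\Lambda(u)$ with $\sE_iw_n=0$ such that
\begin{equation}\label{eq:wn}
\begin{aligned}
F^{(a)}w_n&\equiv x_{a,n}\bmod q\Lambda(u)&&\text{if $(a,n)$ is admissible},\\
F^{(a)}w_n&=0\ \text{ in }V^i&&\text{otherwise}.
\end{aligned}
\end{equation}

Let $i$ be real. Then $(a,n)$ is admissible if and only if $n\le\min(m,\la_i)$ and $a\le s$, where $s=\la_i+m-2n$. Put $w_n=\sum_{j=0}^n\beta_jx_{j,n-j}$ with $\beta_0=1$. By \eqref{eq:eF} and \eqref{eq:estar}, the equation $\sE_iw_n=0$ is equivalent to
\[
\beta_{j+1}(\pi_iq_i)^{-j}(1-t^{s+j+2})=\beta_j\,zt^{\la_i+1-n}(\pi_iq_i)^{1-n+j}(1-t^{m+1-n+j})
\]
for $0\le j<n$. These equations determine the $\beta_j$, and $\beta_j\in q_i^{j(s+3)}\A$. Since $F^{(a)}x_{j,n-j}\in q_i^{-aj}\A\,x_{a+j,n-j}$, the first line of \eqref{eq:wn} follows. There are only finitely many admissible pairs, so $F^aw_n=0$ in $V^i$ for large $a$. The scalar in \eqref{eq:Estring} is $(a)_{t^{-1}}(1-t^{s+1-a})$, which is nonzero for $1\le a\ne s+1$. Hence $F^{s+1}w_n=0$ in $V^i$.

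Let $i$ be imaginary and $\la_i>0$. Every pair in $T_m$ is admissible. Both $F$ and $e^*$ preserve $\Lambda(u)$, and so $\sE_i\equiv e$ modulo $q$ on $\Lambda(u)$. By \eqref{eq:eF}, $\sE_i$ maps the $\A$-span of the $x_{j,n-j}$ with $j\ge1$ isomorphically onto the part of $\Lambda(u)$ of weight $\mu+(n-1)i$. As $\sE_ix_{0,n}\in q\Lambda(u)$, we can solve for $w_n\in x_{0,n}+q\Lambda(u)$.

Finally let $i$ be imaginary and $\la_i=0$. The admissible pairs are the pairs $(a,0)\in T_m$ with $a\le m$. We take $w_0=u$, and \eqref{eq:wn} follows from \eqref{eq:orth}. This proves the claim.

In all three cases the scalar in \eqref{eq:Estring} is nonzero for admissible $(a,n)$ with $a\ge1$. So $V^i$ is the direct sum of the simple strings generated by the $w_n$, and the admissible $F^{(a)}w_n$ form an $\A$-basis of the image of $\cL$. Thus that image is stable under the Kashiwara operators of $V^i$. By \eqref{eq:wn}, the projection to $V^i$ commutes modulo $q$ with $\tf_i$ on all of $B$, and with $\te_i$ on the elements with $\ve_i^*\le\ell_i$.

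The quotient $V(\la)$ of $V^i$ is again a direct sum of simple strings, and the quotient map commutes with the Kashiwara operators. This gives the stability of $\cL(\la)$ and the two formulas in (2). By (R1) and \eqref{eq:epsij}, $B^\la\cup\{0\}$ is stable under all $\te_i$. The axioms of a crystal basis for $B(\la)$ now follow from those for $B$ and from (1).

For (3), note that a nonzero graded submodule contains a homogeneous vector $x\ne0$ killed by all $\sE_i$, and hence by all $\te_i$. Rescale so that $x\in\cL(\la)\setminus q\cL(\la)$. By (2), the argument of Step 3 in the proof of Theorem~\ref{th:crystal} shows that $x$ has the weight of $v_\la$. So the submodule is $V(\la)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Basic Lie superalgebras}
Take $\pi=-1$. The distinguished simple systems of $D(2,1;\alpha)$, $G(3)$ and $F(4)$ have Gram matrices
\[
\begin{pmatrix}0&-r&-s\\-r&2r&0\\-s&0&2s\end{pmatrix},\qquad
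\begin{pmatrix}0&-1&0\\-1&2&-3\\0&-3&6\end{pmatrix},\qquad
\begin{pmatrix}0&-1&0&0\\-1&2&-2&0\\0&-2&4&-2\\0&0&-2&4\end{pmatrix},
\]
where only the first vertex is odd, and $\alpha=r/s$ with $r,s$ positive integers. Every rational $\alpha\ne0,-1$ is equivalent to a positive one under the usual $S_3$-symmetry. These are Borcherds superdata. So are the following simple systems, once the form is scaled to make the non-isotropic simple roots have positive even norm:
\begin{center}
\begin{tabular}{ll}
$\gl(m|1)$: & $\epsilon_1-\epsilon_2,\ \dots,\ \epsilon_{m-1}-\epsilon_m,\ \epsilon_m-\delta$;\\
$\gl(m|2)$: & $\delta_1-\epsilon_1,\ \epsilon_1-\epsilon_2,\ \dots,\ \epsilon_{m-1}-\epsilon_m,\ \epsilon_m-\delta_2$;\\
$\osp(m|2)$, $m\ge3$: & $\delta-\epsilon_1$ and the simple roots of $\mathfrak{so}(m)$;\\
$\osp(2|2n)$: & $\epsilon-\delta_1$ and the simple roots of $\mathfrak{sp}(2n)$;\\
$\osp(3|2n)$: & $\epsilon-\delta_1$ and the simple roots of $\osp(1|2n)$.
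\end{tabular}
\end{center}
Only the last system has an odd real vertex. It is bar-consistent with $\delta_k\cdot\delta_k=2$ and $\kappa=-1$. The others are bar-consistent with $\kappa=1$. Theorem~\ref{th:CB} and Proposition~\ref{prop:pol} give the following.

\begin{cor}
For each of these simple systems, $\UZ$ has a bar-invariant canonical $\Pi$-basis, which is orthogonal modulo $q$ with norms $\pm1$. It is a genuine basis, orthonormal modulo $q$, in types $D(2,1;\alpha)$, $G(3)$, $F(4)$, $\osp(m|2)$, $\osp(2|2n)$ and $\gl(m|1)$.
\end{cor}

For $\gl(m|1)$, Corollary~\ref{cor:char} shows that this basis agrees up to signs with the basis of \cite{CHW3,Cl}.

\subsection{A datum which is not bar-consistent}
Theorem~\ref{th:CB}(1)--(2) and Theorem~\ref{th:module} apply to every anisotropic datum, and in particular to all the types $A^{(4)}(0,2n)$. The hypothesis in Theorem~\ref{th:CB}(3) cannot be omitted.

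\begin{example}\label{ex:A4}
Let $I=\{i,j\}$ with $i$ odd, $j$ even, $i\cdot i=j\cdot j=2$ and $i\cdot j=-2$. This is type $A^{(4)}(0,2)$. Put $b'=\tf_i^2\tf_j^21$ and $g'=F_i^{(2)}F_j^{(2)}$. For either choice of $\kappa$ we have $\ov{g'}=\pi g'$, so $g'=G(b')$.

For the vertex $j$ and $u=F_i$ we have $F_iF_j=x_{0,1}+q^2x_{1,0}$ and $F_jF_iF_j=x_{1,1}+q^2[2]_jx_{2,0}$. Hence $F_jF_iF_j$ lifts $b_0=\tf_j\tf_i\tf_j1$. Its $i$-string decomposition is
\[
F_jF_iF_j=v+q^2[2]_jF_iF_j^{(2)},\qquad e_iv=0.
\]
Thus $v$ lifts $b_0$, the element $F_iv$ lifts $b=\tf_ib_0$, and
\[
F_iF_jF_iF_j=F_iv+(1+q^2)(1+\pi q^2)g'.
\]
So $g=F_iF_jF_iF_j-g'$ lifts $b$, and $\ov g=g+(1-\pi)g'\in\cL$. Therefore $g=G(b)$. At $\pi=-1$ we obtain
\[
\ov{G(b)}=G(b)+2G(b').
\]
Here $b'\ne\pm b$, since $\ve_i(b)=1$ and $\ve_i(b')=2$. A lift of $b$ in $\UZ\cap\cL$ which is bar-invariant up to sign would lie in $\ov\cL$, and would therefore equal $G(b)$. Hence no such lift exists.
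\end{example}

\end{document}
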